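\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lr}{\leftrightarrow}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}

\title[A short proof of FK-Ising crossing bounds]{A short proof of the crossing bounds\\ in topological rectangles\\ for the critical FK-Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelkak, Duminil-Copin and Hongler proved that the probability of crossing a topological rectangle in the critical FK-Ising model is bounded away from $0$ and $1$ in terms of the discrete extremal length alone, whatever the boundary conditions. We give a short self-contained proof. It uses no earlier crossing estimate, no second moment and no random walk estimate. The main step is an optional stopping argument showing that the worst crossing probability $\eta$ satisfies $\eta\geq \mathrm{const}\cdot\sqrt{\eta}$.
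\end{abstract}

\maketitle

\section{Introduction}

The planar Ising model is often studied through the random-cluster representation of Fortuin and Kasteleyn \cite{FK72}. At the critical point of the square lattice, this is the random set $\omega$ of \emph{open} edges of a finite graph whose law is proportional to
\[
(\sqrt2)^{|\omega|}\,2^{k(\omega)},
\]
where $k(\omega)$ is the number of clusters. It is known as the \emph{critical FK-Ising model}, and its connection probabilities are the spin correlations of the Ising model \cite{ES88}.

As for Bernoulli percolation \cite{Rus78,SW78}, much of the theory rests on bounds for crossing probabilities. Exploring a part of the configuration leaves a domain with a rough boundary and possibly unfavorable boundary conditions, so one needs bounds which are insensitive to both. They were obtained by Chelkak, Duminil-Copin and Hongler \cite{CDH16}, who deduced from them the quasi-multiplicativity of arm probabilities and the values of the universal arm exponents. The purpose of this paper is to give a simpler proof of these bounds.

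\subsection{Main statement}
Let $(\Omega,a,b,c,d)$ be a topological rectangle in $\mathbb Z^2$, and let $\phi^\xi_\Omega$ be the critical FK-Ising measure on $\Omega$ with boundary conditions $\xi$. The \emph{discrete extremal length} $\ell_\Omega[(ab),(cd)]$ is the effective resistance between the arcs $(ab)$ and $(cd)$ when all edges have unit conductance. Full definitions are in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every topological rectangle $(\Omega,a,b,c,d)$ and all boundary conditions $\xi$. With $\ell=\ell_\Omega[(ab),(cd)]$,
\begin{enumerate}
\item[(i)] $\phi_\Omega^\xi[(ab)\lr(cd)]\geq e^{-C(1+\ell)}$;
\item[(ii)] if $\ell>0$, then $\phi_\Omega^\xi[(ab)\lr(cd)]\leq 1-e^{-C(1+1/\ell)}$.
\end{enumerate}
\end{theorem}

Thus, with $\eta(L)=e^{-C(1+L)}$, the crossing probability is at least $\eta(L)$ if $\ell\leq L$, and at most $1-\eta(L)$ if $\ell\geq L^{-1}$. This is \cite[Theorem~1.1]{CDH16}.

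Straight rectangles were first treated by Duminil-Copin, Hongler and Nolin \cite{DHN11}, using Smirnov's fermionic observable \cite{Smi10} and the second moment method. The proof in \cite{CDH16} extends this method to rough domains. It needs the four-point observable of \cite{CS12} and three substantial results from \cite{Che16}: the factorization of random walk partition functions, the existence of separators, and the comparison of these partition functions with extremal length.

A second proof, valid for all cluster weights $q\in[1,4)$, is due to Duminil-Copin, Manolescu and Tassion \cite{DMT21}. It starts from the box-crossing theorem of \cite{DST17}, and combines a parafermionic first moment bound, an induction over scales, and a geometric reduction from general quadrilaterals to an estimate at one scale. Recently Chelkak and Wei \cite{CW26} adapted this scheme to the FK-Ising model on s-embeddings, again with a crossing estimate in the bulk as input. These two works cover models that we do not consider. On the other hand, the proof below assumes only textbook properties of the random-cluster model and of electrical networks, and involves no Euclidean geometry.

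\subsection{Idea of the proof}
Given two boundary arcs $A$ and $B$, consider the vector $M=(\phi[v\lr A])_{v\in B}$ and its Euclidean norm. The fermionic observable gives
\[
e^{-C(1+\ell)}\leq \|M\|^2\leq C(1+1/\ell).
\]
Let $\eta$ be the smallest crossing probability among rectangles of extremal length at most $1$ with at most a given number of edges. Explore the interface issued from an end of $A$. Then $M$ becomes a martingale, so with probability of order at least $\|M\|/\sqrt k$, either the interface reaches $B$ or the norm of the martingale reaches $\sqrt k$. In the latter case the unexplored rectangle has extremal length $O(1/k)$. It therefore contains of order $k$ disjoint rectangles of extremal length at most $1$, each crossed with conditional probability at least $\eta$. In short, $k$ attempts cost only a factor $\sqrt k$. Taking $k\approx1/\eta$ gives $\eta\geq\mathrm{const}\cdot\sqrt\eta$.

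Replacing the second moment by a recursive inequality for a worst-case probability is an idea of \cite{DMT21}, which is the closest earlier work. Our contribution is to derive such an inequality from the stopped norm $\|M\|$, and to bound this norm directly in terms of extremal length. The tools in Section~\ref{sec:tools} are essentially known. We credit them there, and prove them in the form that we need.

Below, $X\lesssim Y$ means that $X\leq CY$ with $C$ absolute. The value of $C$ may change from line to line.

\section{FK-Ising model on discrete domains}\label{sec:model}

\subsection{Discrete domains and quads}
The unbounded face of a finite connected plane graph is denoted by $o$. The \emph{boundary walk} goes once counterclockwise around the graph along $o$, and may visit a vertex several times. Its vertices are called \emph{outer}.

Let $\Omega$ be a finite connected subgraph of $\mathbb Z^2$ whose bounded faces are all unit squares, and let $\partial\Omega$ be the set of its vertices of degree at most $3$. Bridges and cut vertices are allowed. The boundary walk lists the vertices of $\partial\Omega$ in cyclic order, possibly with repetitions.\footnote{One may prefer to list a visit only if a missing edge of $\mathbb Z^2$ leaves the vertex through the corresponding corner. The proof works for this convention too.} A \emph{topological rectangle} consists of $\Omega$ and four entries $a,b,c,d$ of this list, in this order. The set of vertices listed from $a$ to $b$, both included, is denoted by $(ab)$.

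We work in a slightly larger class of graphs, which also accommodates dual graphs.

\begin{definition}
A \emph{domain} is a finite connected simple plane graph $G$ such that
\begin{enumerate}
\item[(D1)] all degrees are at most $4$, and every bounded face is bounded by a $4$-cycle;
\item[(D2)] among any three consecutive vertices of the boundary walk, at least one has degree at most $3$.
\end{enumerate}
An \emph{arc} is a portion of the boundary walk, possibly a single vertex; we use the same letter for its vertex set. A \emph{quad} $Q=(G,A,B)$ is a domain with two vertex-disjoint arcs. Its extremal length $\ell(Q)$ is the effective resistance between $A$ and $B$ in $G$.
\end{definition}

A connected subgraph $G'$ of a domain $G$ is a domain as soon as its bounded faces are faces of $G$. Indeed, suppose that three consecutive vertices of its boundary walk have degree $4$ in $G'$. Then the walk follows four consecutive sides of one face of $G$, and this face lies in the unbounded face of $G'$. By (D2) it is not $o$, so it is enclosed by these four sides, a contradiction. The same argument, with $\mathbb Z^2$ in place of $G$, shows that $\Omega$ is a domain.

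\subsection{Basic properties of the model}
Boundary conditions $\xi$ on $\Omega$ are given by a partition of $\partial\Omega$. Vertices in the same class are \emph{wired}, that is, identified when clusters are counted. On any finite graph $G$, we write $\phi_G^W$ for the measure in which the vertices of a set $W$ are wired together, and $\phi_G^\emptyset$ for the free measure. Wiring a single vertex has no effect. The event $X\lr Y$ means that a path of open edges, possibly of length zero, joins $X$ to $Y$; wirings may not be used.

We use the following standard facts, see \cite{Gri06}.
\begin{itemize}
\item \emph{Markov property and monotonicity.} Given the states of some edges, the other edges follow the FK-Ising law with the additional wirings induced by the known open edges. Adding wirings increases the probabilities of increasing events.
\item \emph{Finite energy.} Given all other edges, each state of an edge has probability at least $\sqrt2-1>\frac13$.
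\item \emph{Duality.} Under the free measure on a connected plane graph, the duals of the closed edges follow the free critical FK-Ising law on the dual graph.
\item \emph{Edwards--Sokal coupling.} If $W\neq\emptyset$, then $\phi_G^W[v\lr W]=\langle\sigma_v\rangle$, where $\langle\cdot\rangle$ is the Ising expectation with spins $+1$ on $W$ and $e^{-2\beta}=\sqrt2-1$.
\end{itemize}
If every vertex of $X'$ lies in $X$ or has a neighbor in $X$, then each of these measures satisfies
\begin{equation}\label{eq:near}
\phi[X\lr Y]\geq\tfrac13\,\phi[X'\lr Y].
\end{equation}
To see this, assume that $X\subset X'$ and condition on the edges that do not have both ends in $X'$. They determine whether $X'\lr Y$, and on this event at most one more open edge is needed.

\section{Discrete potential theory}\label{sec:tools}

This section contains two tools: a function that encodes squared connection probabilities, and the flow lines of the electric current. For a vertex $v$, we put $\Delta H(v)=\sum_{v'\sim v}(H(v')-H(v))$. For a bounded face $f$, we put $\Delta H(f)=\sum(H(f')-H(f))$, where the sum is over the sides of $f$ and $f'$ is the face across the side, possibly $o$.

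\subsection{The function $H$}
The next lemma is a version of Smirnov's construction \cite{Smi10}, with boundary estimates as in \cite{CS12,DHN11}. We derive it from the disorder variables of Kadanoff and Ceva \cite{KC71}, following the approach described in \cite{CCK17,Che18}.

\begin{lemma}\label{lem:H}
There is an absolute constant $\kappa\in(0,1)$ such that, for every domain $G$ and arc $W$, some function $H=H_W\geq0$ on the vertices and faces of $G$ satisfies:
\begin{enumerate}
\item[(a)] $H(o)=0$, and $H(v)=\phi_G^W[v\lr W]^2$ for every outer vertex $v$;
\item[(b)] $\Delta H(v)\geq0$ for every vertex $v\notin W$, and $\Delta H(v)\geq\frac12H(v)$ if moreover $v$ is outer and has degree at most $3$;
\item[(c)] $\Delta H(f)\leq0$ for every bounded face $f$ that does not touch $W$;
\item[(d)] $\kappa H(v)\leq H(f)\leq H(v)$ whenever $v$ is a vertex of a bounded face $f$.
\end{enumerate}
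\end{lemma}

\begin{proof}
Contract a spanning tree of the walk $W$ to a vertex $w$. This preserves the set of faces, and leaves each bounded face with at most four sides. We construct $H$ on the contracted graph, and give it the value $H(w)$ on $W$.

\emph{Construction.} Consider the Ising model with $\sigma_w=+1$. For a set of edges $\pi$, let
\[
X(v,\pi)=\Big\langle\sigma_v\prod_{zz'\in\pi}e^{-2\beta\sigma_z\sigma_{z'}}\Big\rangle .
\]
The product reverses the sign of the couplings on $\pi$. If $\pi\triangle\pi'$ is the edge boundary of a vertex set $S\not\ni w$, flipping the spins in $S$ gives
\begin{equation}\label{eq:gauge}
X(v,\pi')=(-1)^{\mathbf 1_{v\in S}}X(v,\pi).
\end{equation}
For an edge $e=vv'$, the identity $e^{\mp2\beta\sigma_v\sigma_{v'}}=\sqrt2\mp\sigma_v\sigma_{v'}$ gives
\begin{equation}\label{eq:prop}
X(v,\pi\triangle\{e\})=\sqrt2\,X(v,\pi)\mp X(v',\pi),
\end{equation}
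with the upper sign if $e\notin\pi$ and the lower sign if $e\in\pi$.

For a face $f$, let $\pi$ be the set of edges crossed an odd number of times by a dual path from $o$ to $f$. By \eqref{eq:gauge}, $X(v,\pi)^2$ does not depend on the path. Define $H$ by $H(o)=0$ and
\[
H(v)-H(f)=X(v,\pi)^2\qquad\text{for $v$ incident to $f$}.
\]
By \eqref{eq:prop} and the identity $(\sqrt2x\mp x')^2-(\sqrt2x'\mp x)^2=x^2-x'^2$, these increments add up to zero around the quadrilateral $vfv'f'$ formed by the two ends and the two faces of any edge. Such quadrilaterals tile the sphere, so $H$ is well defined. Taking $\pi=\emptyset$ gives (a).

\emph{A quadratic form.} Let $J(x,x')=(\sqrt2x-x')^2-x^2=x^2+x'^2-2\sqrt2xx'$. If $x_0,\dots,x_n$ are real and $x_n=-x_0$, then
\begin{equation}\label{eq:form}
\sum_{j=1}^nJ(x_{j-1},x_j)\geq2\Big(1-\sqrt2\cos\frac\pi n\Big)\sum_{j=1}^nx_j^2,
\end{equation}
because the antiperiodic shift is an orthogonal map whose eigenvalues are the $n$-th roots of $-1$. The coefficient on the right is $0$ for $n=4$, and exceeds $\frac12$ for $n\leq3$.

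\emph{Vertices.} Let $v\neq w$, and let $\pi_0$ be given by a shortest dual path from $o$ to a face incident to $v$. Starting from this face, list the edges at $v$ in cyclic order as $e_j=vv_j$, $1\leq j\leq n$. None of them is in $\pi_0$. Put $\pi_j=\pi_0\cup\{e_1,\dots,e_j\}$ and $x_j=X(v,\pi_j)$. Then $x_n=-x_0$ by \eqref{eq:gauge}, and $X(v_j,\pi_{j-1})=\sqrt2x_{j-1}-x_j$ by \eqref{eq:prop}. Hence
\[
H(v_j)-H(v)=J(x_{j-1},x_j).
\]
Since $x_0^2=H(v)$ when $v$ is outer, \eqref{eq:form} gives (b).

\emph{Faces.} Let $f$ be a bounded face with vertices $v_0,\dots,v_n=v_0$, and let $\pi$ be given by a shortest dual path from $o$ to $f$. It contains exactly one side of $f$, say $v_{n-1}v_n$. Put $x_j=X(v_j,\pi)$ for $j<n$, and $x_n=-x_0$. If $f_j$ is the face across $v_{j-1}v_j$, then \eqref{eq:prop} at $v_{j-1}$ gives
\[
H(f)-H(f_j)=J(x_{j-1},x_j).
\]
So $H$ is superharmonic at all bounded faces of the contracted graph, which proves (c). By the minimum principle $H\geq0$ on faces, and hence on vertices. It follows that $0\leq H(f_j)\leq4H(f)$.

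Finally, $J(x,x')=0$ forces $xx'>0$ or $x=x'=0$. As $x_n=-x_0$, the numbers $J(x_{j-1},x_j)$ can all vanish only if all $x_j$ do. By homogeneity and compactness,
\[
\sum_jx_j^2\lesssim\sum_j|J(x_{j-1},x_j)|\lesssim H(f).
\]
Since $H(v_j)=H(f)+x_j^2$, this proves (d).
\end{proof}

\subsection{Discrete extremal length and flow lines}\label{sub:flow}
The following construction underlies the square tilings of Brooks, Smith, Stone and Tutte \cite{BSST40}. For basic facts on networks, see \cite[Chapter~2]{LP16}.

Let $(G,A,B)$ be a quad of extremal length $\ell$. Let $U$ be equal to $0$ on $A$ and to $1$ on $B$, and harmonic elsewhere. Then $\theta=\ell\,\nabla U$ is the unit current from $A$ to $B$. With $\Theta(v)=\sum_{e\ni v}|\theta_e|$, where the sum is over edges of $G$, we have
\begin{equation}\label{eq:energy}
\sum_e\theta_e^2=\ell,\qquad \Theta(v)\leq4\ell,\qquad\sum_v\Theta(v)^2\leq8\ell .
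\end{equation}

Add a vertex $\sa$ in $o$, joined by one edge to each term of the walk $A$. Add a vertex $\sbb$ joined in the same way to $B$, and an edge $\sbb\sa$. In the resulting plane graph $\widehat G$, the face $o$ is cut into a fan of triangles at $\sa$, a fan at $\sbb$, and two lateral faces $o_0,o_1$, one of which we take to be unbounded. Extend $\theta$ to a divergence-free flow on $\widehat G$ by sending nonnegative amounts from $\sa$ to $A$ and from $B$ to $\sbb$, and one unit from $\sbb$ to $\sa$.

There is then a function $y$ on the faces of $\widehat G$ whose jump across each edge, from right to left, is the flow along that edge. We may assume that $y(o_0)=0$ and $y(o_1)=1$. The total flow through a vertex $v$ of $G$ is at most $\Theta(v)$, so
\begin{equation}\label{eq:osc}
\text{the values of $y$ on the faces around $v$ differ by at most $\Theta(v)$.}
\end{equation}

We only consider levels $t$ that are not values of $y$. The edges separating $\{y<t\}$ from $\{y>t\}$, oriented along the flow, decompose into edge-disjoint simple directed cycles. Since $U$ increases strictly along those edges that belong to $G$, every such cycle uses $\sbb\sa$. Hence there is exactly one cycle if $0<t<1$, and none otherwise. In particular $0\leq y\leq1$. For $0<t<1$, the part of the cycle in $G$ is a path $\gamma_t$ from $A$ to $B$, which meets $A\cup B$ only at its ends. We call it a \emph{flow line}. By construction,
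\begin{equation}\label{eq:lines}
|\{t:e\in\gamma_t\}|=|\theta_e|,\qquad |\{t:v\in\gamma_t\}|\leq\Theta(v),\qquad\sum_{e\in\gamma_t}|\theta_e|=\ell .
\end{equation}

\begin{lemma}\label{lem:split}
Let $k\geq1$ be an integer. If $\ell\leq1/(8k)$, then $G$ contains $k$ vertex-disjoint quads $(G_j,A_j,B_j)$ of extremal length at most $1$, with $A_j\subset A$ and $B_j\subset B$.
\end{lemma}

\begin{proof}
Choose levels $0<t_1<\dots<t_{2k}<1$ with gaps larger than $4\ell$. By \eqref{eq:energy} and \eqref{eq:osc}, their flow lines are vertex-disjoint. Let $s=t_{2j-1}$ and $t=t_{2j}$. Extended to $\sa$ and $\sbb$, the lines $\gamma_s$ and $\gamma_t$ form a simple cycle, which encloses exactly the faces with $s<y<t$. Let $G_j$ be the part of $G$ on or inside this cycle.

The enclosed faces are bounded faces of $G$, together with a fan at $\sa$ and a fan at $\sbb$. Let $A_j\subset A$ and $B_j\subset B$ be the bases of these fans. Then $G_j$ is a domain whose boundary walk is made of $A_j$, $\gamma_s$, $B_j$ and $\gamma_t$. Every vertex of $G_j$ touches a face with $s<y<t$, so the graphs $G_j$ are disjoint by \eqref{eq:osc}.

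For $s<r<t$, the line $\gamma_r$ joins $A_j$ to $B_j$ in $G_j$. Averaging over $r$ gives a unit flow $\theta'$ from $A_j$ to $B_j$. By \eqref{eq:lines}, it satisfies $|\theta'_e|\leq|\theta_e|/(t-s)$ and $\sum_e|\theta'_e||\theta_e|=\ell$. Its energy is thus at most $\ell/(t-s)\leq1$, and Thomson's principle concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Section~\ref{sub:norm} bounds sums of squared connection probabilities in terms of extremal length. Section~\ref{sub:boot} contains the main step, which turns these bounds into a crossing estimate for quads. Section~\ref{sub:end} applies this estimate to $\Omega$ and to its dual.

\subsection{From connection probabilities to extremal length}\label{sub:norm}
Fix a quad $(G,A,B)$ and keep the notation of Section~\ref{sub:flow}.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C_1\geq1$ such that
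\[
\sum_{v\in B}\phi_G^A[v\lr A]^2\leq C_1(1+1/\ell).
\]
\end{proposition}

\begin{proof}
Let $H=H_A$, and let $B'$ be the set of vertices of $B$ of degree at most $3$. We have $H=1$ on $A$ and $\Delta U\leq0$ on $B$. By Lemma~\ref{lem:H}(b) and summation by parts,
\[
\frac12\sum_{v\in B'}H(v)\leq\sum_vU(v)\Delta H(v)=\sum_vH(v)\Delta U(v)\leq\sum_{v\in A}\Delta U(v)=\frac1\ell .
\]
By (D2), every vertex of $B$ other than its two ends lies in $B'$ or has a neighbor there. So \eqref{eq:near} and Lemma~\ref{lem:H}(a) give $\sum_BH\lesssim1+\sum_{B'}H$, and the claim follows.
\end{proof}

For the lower bound we combine Moser's energy estimate for the logarithm of a supersolution \cite{Mos61} with the classical length--area argument.

\begin{proposition}\label{prop:lower}
Both of the sums
\[
\sum_{v\in B}\phi_G^A[v\lr A]^2\qquad\text{and}\qquad\sum_{v\in B}\sum_{w\in A}\phi_G^\emptyset[v\lr w]^2
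\]
are at least $e^{-C(1+\ell)}$.
\end{proposition}

\begin{proof}
Take $h=H_A$ in the first case and $h=\sum_{w\in A}H_{\{w\}}$ in the second. The sum to be estimated is $\delta=\sum_{v\in B}h(v)>0$. We have $h\geq1$ on $A$, hence $h\geq\kappa$ on the bounded faces touching $A$. Put
\[
u=\delta+\min(h,\kappa),\qquad g=\log u .
\]
Then $u\geq\kappa$ on $A$ and $u\leq2\delta$ on $B$. The values of $g$ at a bounded face and at any of its vertices differ by $O(1)$, by Lemma~\ref{lem:H}(d). So do its values at the two ends of a bridge, by Lemma~\ref{lem:H}(a) and \eqref{eq:near}.

\emph{Step 1: the energy of $g$.} Let $\psi=\min(y,1-y)$. Write $\sum_{ff'}$ for the sum over the edges of $G$ that separate two bounded faces $f,f'$, named in either order. We claim that
\begin{equation}\label{eq:moser}
\sum_{ff'}\psi(f)^2\,(g(f')-g(f))^2\lesssim1+\ell .
\end{equation}

Let $\Delta'u(f)$ be the part of $\Delta u(f)$ coming from these edges. If $f$ touches $A$, then $u(f)$ is maximal and $\Delta'u(f)\leq0$. Otherwise $\Delta u(f)\leq0$ by Lemma~\ref{lem:H}(c), so that
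\[
\Delta'u(f)\leq n_f\,(u(f)-\delta),
\]
where $n_f\leq4$ is the number of sides that $f$ shares with $o$. If $f$ has a vertex $v\in B$, then $(u(f)-\delta)/u(f)\leq h(v)/\delta$. If $f$ touches neither arc, then each of these $n_f$ sides $e$ borders $o_0$ or $o_1$, and so $\psi(f)\leq|\theta_e|$. As $\psi\leq\frac12$, summing over bounded faces gives
\[
\sum_f\frac{\psi(f)^2}{u(f)}\,\Delta'u(f)\leq4+\ell .
\]
With $\lambda=\sqrt{u(f')/u(f)}$, the left-hand side equals
\[
\sum_{ff'}\Big[\big(\lambda\psi(f)-\lambda^{-1}\psi(f')\big)^2-\big(\psi(f)-\psi(f')\big)^2\Big].
\]
Moreover $\sum_{ff'}(\psi(f)-\psi(f'))^2\leq\ell$ by \eqref{eq:energy}, so the first squares add up to at most $4+2\ell$. Now \eqref{eq:moser} follows from $\lambda^{-1}\lesssim1$ and
\begin{align*}
\psi(f)\,|g(f')-g(f)|&\leq\psi(f)\,|\lambda-\lambda^{-1}|\\
&\leq|\lambda\psi(f)-\lambda^{-1}\psi(f')|+\lambda^{-1}|\psi(f)-\psi(f')|.
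\end{align*}

\emph{Step 2: the variation of $g$ along flow lines.} For an edge $e$, let $g(e)$ be the value of $g$ at a bounded face adjacent to $e$, or at an end of $e$ if $e$ is a bridge. Put $D(v)=\max_{e,e'\ni v}|g(e)-g(e')|$, so that $D(v)\lesssim1$. Following $g$ along the edges of $\gamma_t$, we get
\[
\log\frac\kappa{2\delta}\leq C+\sum_{v\in\gamma_t\setminus(A\cup B)}D(v).
\]
Let $T$ be the set of vertices outside $A\cup B$ that lie on some $\gamma_t$ with $\frac13<t<\frac23$. Averaging over these $t$ and using \eqref{eq:lines} gives
\begin{equation}\label{eq:average}
\log\frac\kappa{2\delta}\leq C+3\sum_{v\in T}\Theta(v)D(v).
\end{equation}

If $\Theta(v)\geq\frac16$, then $D(v)\lesssim\Theta(v)$. If $v\in T$ and $\Theta(v)<\frac16$, then $\psi\geq\frac16$ on all faces of $\widehat G$ around $v$, by \eqref{eq:osc}. In particular none of them is $o_0$ or $o_1$, so all are bounded faces of $G$. In this case $D(v)^2$ is at most a constant times the contribution of the edges at $v$ to \eqref{eq:moser}. Together with \eqref{eq:energy}, this shows that $\sum_{v\in T}D(v)^2\lesssim1+\ell$. By the Cauchy--Schwarz inequality and \eqref{eq:energy}, the right-hand side of \eqref{eq:average} is at most $C(1+\ell)$.
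\end{proof}

\subsection{A self-improving inequality}\label{sub:boot}
We consider two rules for attaching a measure $\phi_Q$ to every quad $Q=(G,A,B)$: the \emph{wired rule} $\phi_Q=\phi_G^A$ and the \emph{free rule} $\phi_Q=\phi_G^\emptyset$. For either rule, set
\[
P(Q)=\phi_Q[A\lr B],\qquad N(Q)=\Big(\sum_{v\in B}\phi_Q[v\lr A]^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop:boot}
Fix one of the two rules. Suppose that, for some $m\in(0,1]$, we have $N(Q)\geq m$ for all quads with $\ell(Q)\leq1$. Then every quad satisfies
\[
P(Q)\gtrsim m\,\min(1,N(Q)).
\]
\end{proposition}

\begin{proof}
Fix $n\geq1$, and consider only quads with at most $n$ edges. Let $\eta$ be the minimum of $P(Q)$ over those with $\ell(Q)\leq1$; note that $\eta\geq3^{-n}>0$. Put
\[
k=\lceil1/\eta\rceil,\qquad K=\sqrt{C_1(1+8k)}\lesssim\eta^{-1/2}.
\]
We shall prove that every quad with at most $n$ edges satisfies
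\begin{equation}\label{eq:boot}
P(Q)\geq\frac12\min\Big(1,\frac{N(Q)}{3K}\Big)\gtrsim\sqrt\eta\,\min(1,N(Q)).
\end{equation}
For a minimizing quad this reads $\eta\gtrsim m\sqrt\eta$, so $\sqrt\eta\gtrsim m$. Inserting this in \eqref{eq:boot} proves the proposition, since no constant depends on $n$.

\emph{The exploration.} Starting from $Q_0=Q$, we define quads $Q_i=(G_i,A_i,B)$. Let $zz'$ be the edge that follows $A_i$ on the boundary walk of $G_i$, where $z$ is the last vertex of $A_i$.
\begin{itemize}
\item If $z'$ already belongs to $A_i$, extend the arc along $zz'$.
\item Otherwise reveal the state of $zz'$. If it is open, extend the arc along it. If it is closed, delete it and keep only the connected component of $A$.
\end{itemize}
A deleted edge borders the unbounded face and is used by neither arc. So we obtain a new quad, unless the arc has reached $B$ (\emph{success}) or $B$ has been discarded (\emph{failure}). Each step lengthens the arc or deletes an edge, so one of these happens after a bounded number of steps.

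Let $\mathcal F_i$ be the information revealed in the first $i$ steps, and let
\[
M_i=\big(\phi_Q[v\lr A\mid\mathcal F_i]\big)_{v\in B}.
\]
This is a martingale with nonnegative coordinates and $\|M_0\|=N(Q)$. Each outcome of a step has conditional probability at least $\frac13$, so $\|M_{i+1}\|\leq3\|M_i\|$.

Suppose that $Q_i$ is still a quad. The revealed open edges lie on $A_i$ and connect each of its vertices to $A$. All edges that touch $G_i$ without belonging to it are closed. Thus $v\lr A$ if and only if $v\lr A_i$ in $G_i$. The induced wirings involve only vertices of $A_i$, and under the wired rule they wire all of $A_i$. By monotonicity,
\begin{equation}\label{eq:markov}
M_i(v)\leq\phi_{G_i}^{A_i}[v\lr A_i],\qquad\phi_Q[A\lr B\mid\mathcal F_i]\geq P(Q_i).
\end{equation}

\emph{Stopping.} Let $\tau$ be the first time at which success occurs, failure occurs, or $\|M_i\|\geq K$. We claim that
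\begin{equation}\label{eq:half}
\phi_Q[A\lr B\mid\mathcal F_\tau]\geq\tfrac12\qquad\text{unless failure occurs at time $\tau$}.
\end{equation}
This is clear in case of success. In the remaining case $Q_\tau$ is a quad and $\|M_\tau\|\geq K$, so \eqref{eq:markov} and Proposition~\ref{prop:upper} give $\ell(Q_\tau)\leq1/(8k)$. Let $Q'$ be one of the $k$ disjoint quads given by Lemma~\ref{lem:split}. Its first arc is contained in $A_\tau$. Hence, under $\phi_{Q_\tau}$ and given all edges outside $Q'$, it is crossed with probability at least $P(Q')\geq\eta$. Therefore $P(Q_\tau)\geq1-(1-\eta)^k\geq\frac12$, and \eqref{eq:half} follows from \eqref{eq:markov}.

If $N(Q)\geq K$, then $\tau=0$ and $P(Q)\geq\frac12$. Otherwise $\|M_\tau\|\leq3K$, while $M_\tau=0$ in case of failure. Optional stopping and \eqref{eq:half} give
\[
N(Q)=\big\|\phi_Q[M_\tau]\big\|\leq3K\,\phi_Q[\text{no failure at time }\tau]\leq6K\,P(Q).
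\]
This proves \eqref{eq:boot}.
\end{proof}

\begin{corollary}\label{cor:quad}
Every quad $Q=(G,A,B)$ satisfies $\phi_G^\emptyset[A\lr B]\geq e^{-C(1+\ell(Q))}$.
\end{corollary}

\begin{proof}
By the first bound of Proposition~\ref{prop:lower}, the wired rule satisfies the hypothesis of Proposition~\ref{prop:boot} with an absolute $m$. Apply the conclusion to the quad $(G,\{v\},A)$, where $v\in B$. Since wiring one vertex has no effect,
\[
\phi_G^\emptyset[v\lr A]^2\gtrsim\min\Big(1,\sum_{w\in A}\phi_G^\emptyset[v\lr w]^2\Big).
\]
Sum over $v\in B$ and use the second bound of Proposition~\ref{prop:lower}. This shows that, for the free rule, every quad has $N(Q)\geq e^{-C(1+\ell(Q))}$. So Proposition~\ref{prop:boot} applies to the free rule as well, and gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
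Let $A$ and $B$ be the portions of the boundary walk of $\Omega$ from $a$ to $b$ and from $c$ to $d$. By (D2), every vertex of $A$ lies in $(ab)$ or has a neighbor there, and likewise for $B$ and $(cd)$. Monotonicity and \eqref{eq:near} give
\[
\phi_\Omega^\xi[(ab)\lr(cd)]\geq\tfrac19\,\phi_\Omega^\emptyset[A\lr B].
\]
If $A$ meets $B$, the last probability is $1$. Otherwise $(\Omega,A,B)$ is a quad of extremal length at most $\ell$, and Corollary~\ref{cor:quad} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Since $\ell>0$, the sets $(ab)$ and $(cd)$ are disjoint. By monotonicity we may assume that all of $\partial\Omega$ is wired.

Draw $\Omega$ in a disc. For each entry in the cyclic list of boundary vertices, draw a ray from that vertex to the circle, with no two rays crossing. The rays cut the region around $\Omega$ into \emph{cells}. Let $\Omega^*$ have a vertex in each bounded face of $\Omega$, a vertex on the circle for each cell, and an edge $e^*$ across each edge $e$ of $\Omega$. If we collapse the circle to a vertex and view the rays as edges, then wiring $\partial\Omega$ amounts to conditioning the rays to be open. By duality, the duals of the closed edges have law $\phi_{\Omega^*}^\emptyset$.

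Each component of $\Omega^*$ is a domain. Indeed, the edges bordering a cell are at most three sides of one unit square. So $\Omega^*$ arises from a subgraph of the dual lattice by splitting some vertices, and cells have degree at most $3$. The bounded faces of $\Omega^*$ are the quadrilaterals around the vertices of $\Omega\setminus\partial\Omega$. This gives (D1). The boundary walk of a component passes through its cells in their order on the circle. It goes from one to the next by turning around a single vertex of $\partial\Omega$, hence in at most three steps. This gives (D2).

Let $S_0$ and $S_1$ be the sets of cells between $b$ and $c$ and between $d$ and $a$. A dual-open path from $S_0$ to $S_1$ rules out $(ab)\lr(cd)$, so it suffices to prove that
\begin{equation}\label{eq:dual}
\phi_{\Omega^*}^\emptyset[S_0\lr S_1]\geq e^{-C(1+1/\ell)}.
\end{equation}

Suppose first that two components meet both $S_0$ and $S_1$. By planarity, the first prevents the second from having both a cell between $a$ and $b$ and a cell between $c$ and $d$. The boundary walk of the second then joins $S_0$ and $S_1$ in at most three steps, and \eqref{eq:dual} follows from finite energy.

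Otherwise, let $U$ be equal to $0$ on $(ab)$ and to $1$ on $(cd)$, and harmonic elsewhere in $\Omega$. Send along each edge $e^*$ the increment of $U$ along $e$, taken from the right of $e^*$ to its left. The divergence of this flow vanishes at bounded faces of $\Omega$. At a cell, it is the difference of the values of $U$ at the feet of the two rays. We thus have a unit flow between $S_0$ and $S_1$ of energy $1/\ell$. It remains a unit flow when restricted to the unique component $G$ that meets both sets.

Let $A$ be the arc of $G$ from its first to its last cell in $S_0$, and define $B$ in the same way from $S_1$. Every vertex of $A$ lies in $S_0$ or has a neighbor there, and likewise for $B$ and $S_1$. By \eqref{eq:near}, the left-hand side of \eqref{eq:dual} is at least $\frac19\phi_G^\emptyset[A\lr B]$. Either $A$ meets $B$, or $(G,A,B)$ is a quad, whose extremal length is at most $1/\ell$ by Thomson's principle. Corollary~\ref{cor:quad} then gives \eqref{eq:dual}.
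\end{proof}

\end{document}
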